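# One type of elastic wave and one incident field determine a generic interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kar and Sini showed that the pressure part or the shear part of the elastic far field, known for all incident plane waves of one type, determines the shape of a scatterer. We prove that a single incident field suffices in a generic class of $C^k$ shapes, $3\le k\le\infty$. Either part of one far-field pattern determines the shape, the boundary type, the shear modulus on the boundary, and the unmeasured part of the wave. Consequently any one block of the far-field operator determines the other three. We also extend the two-sided estimate of Kar and Sini to measurable, anisotropic inclusions.

## 1. Introduction

### Setting

Fix $\omega>0$ and constants with $\mu_0>0$ and $3\lambda_0+2\mu_0>0$. The background equation in $\mathbb R^3$ is
$$\mu_0\Delta u+(\lambda_0+\mu_0)\nabla\operatorname{div}u+\omega^2u=0.\tag{1}$$
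Each solution is the sum of a curl-free P-part $u_p$ and a divergence-free S-part $u_s$. Both solve (1). They also solve Helmholtz equations with wave numbers $\kappa_p=\omega/\sqrt{\lambda_0+2\mu_0}$ and $\kappa_s=\omega/\sqrt{\mu_0}$. We write
$$\varepsilon(u)=\tfrac12(\nabla u+\nabla u^\top),\qquad E(u)=\varepsilon(u)-\tfrac13(\operatorname{div}u)I,\qquad \sigma(u)=\lambda(\operatorname{div}u)I+2\mu\varepsilon(u),$$
and $\sigma_0$ for the background stress. Dot products are bilinear.

An *incident field* is any nonzero entire solution $u^{in}$ of (1). The total field is $u=u^{in}+u^{sc}$, where $u^{sc}$ is radiating with far-field parts $u_p^\infty,u_s^\infty$. A *block* is one of the four data sets $pp,ps,sp,ss$: one part of the far field, for all incident plane waves of one type.

In a penetrable scatterer $D$ the field solves $\operatorname{div}(\mathsf C\varepsilon(u))+\omega^2\rho u=0$, with continuous displacement and traction across $\partial D$. Here $\mathsf C,\rho$ are real, bounded and measurable, and $\mathsf C$ is symmetric and uniformly positive on symmetric matrices. Outside $D$ they take the background values $\mathsf C_0,1$. We assume throughout that the direct problem is uniquely solvable.

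### Previous results

Hähner and Hsiao [HH] proved uniqueness of an obstacle from all four blocks. Gintides and Sini [GS] showed that one block suffices for $C^4$ obstacles. Hu, Kirsch and Sini [HKS] treated $C^2$ rigid obstacles.

Kar and Sini [KS, Theorem 3.1] proved that an indicator computed from any one block is comparable to $\int_D|x-y|^{-8}dx$, and hence that the block determines $D$; see also [KS2]. They treat Lipschitz cavities and isotropic Lipschitz inclusions. For inclusions their proof uses a positive jump of $\mu$ and the condition $2(\mu-\mu_0)+3(\lambda-\lambda_0)\ge0$. The recent monotonicity method of [HX] works with the full far-field operator.

For one incident wave and one type of scattered wave, the results I know concern rigid balls and convex polyhedra [HKS], and polyhedra whose boundary conditions decouple the two waves [LX]. With both parts of the far field, one wave determines rigid [EH] and traction-free [HRV] polygons. The preprint [L] announces a general single-wave result, to my knowledge using both parts, but [HRV] describes even that problem as open.

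For scalar equations, Honda, Nakamura and Sini [HNS] used non-analyticity of the boundary to obtain uniqueness from few measurements. Related free-boundary arguments appear in [CV, SS, CVX], and elastic corners are studied in [KSS]. I borrow from this work the idea that an irregular boundary obstructs analytic continuation. The additional difficulty here is that only one of two coupled waves can be continued from the data.

### New results

Fix $k\in\{3,4,\dots,\infty\}$. Real coefficients $(\lambda,\mu,\rho)$ with $\mu>0$ and $3\lambda+2\mu>0$ are *admissible* near a point if they extend to a neighbourhood of it as $C^{k-1,1}$ functions (for $k<\infty$) or as real-analytic functions (for $k=\infty$).

A *scatterer of class $k$* is a bounded open set $D$ with $C^k$ boundary and connected exterior, each of whose components is one of the following:

- a traction-free cavity, for which we put $\mu=0$;
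- a rigid body, for which we put $\mu=\infty$;
- a penetrable body that is isotropic with admissible coefficients near its boundary, with $\mu\ne\mu_0$ on the boundary. Deeper inside it may be measurable and anisotropic.

Section 2 defines the class of *good* shapes. It does not depend on the incident field, the boundary type or the interior material.

**Theorem 1.**

(a) *Good shapes are generic. For every smooth bounded open set $D_*$, the $C^k$ embeddings $f:\overline{D_*}\to\mathbb R^3$ for which $f(D_*)$ is good contain a dense $G_\delta$ set.*

(b) *For a scatterer of class $k$ with good shape and any incident field, neither $u_p^{sc}$ nor $u_s^{sc}$ extends analytically across any point of $\partial D$.*

(c) *Let two scatterers of class $k$ with good shapes be illuminated by the same incident field. Suppose that their patterns $u_p^\infty$, or their patterns $u_s^\infty$, agree on a nonempty open subset of $\mathbb S^2$. Then*
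$$D_1=D_2=:D,\qquad \mu_1=\mu_2\ \text{ on }\partial D,\qquad u_1=u_2\ \text{ in }\mathbb R^3\setminus\overline D .$$

For finite $k$ and any dense sequence of distinct points $\theta_j\in\mathbb S^2$, an explicit good shape is the star-shaped domain with boundary
$$|x|=1+\sum_{j\ge1}2^{-j}\,\big|x/|x|-\theta_j\big|^{k+1/2}.\tag{2}$$

**Theorem 2.** *Let two scatterers of class $k$ have one block in common. Suppose that both shapes are good, or that one shape is good and both scatterers are penetrable. Then the shapes agree and all four blocks agree.*

*If the scatterers are penetrable and $\omega^2$ is not a Dirichlet eigenvalue in $D$ for either medium, their displacement-to-traction maps on $\partial D$ also agree.*

Thus full-data uniqueness theorems transfer to a single block. For example, Theorem 1.1 of the preprint [DDDZ] states that on a $C^9$ domain this map determines $\lambda,\mu\in C^{16}(\overline D)$ and $0<\rho\in C^{15}(\overline D)$. Combined with Theorem 2 for $k=9$, it shows that one block determines $(D,\lambda,\mu,\rho)$ for such inclusions with good shape. No proof below uses [DDDZ].

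The last theorem needs no genericity. Let $G_a=e^{i\kappa_a|x-y|}/(4\pi|x-y|)$, and let $\Phi_a^j(\cdot,y)$ be the columns of
$$\Phi_p=-\omega^{-2}\nabla^2G_p,\qquad \Phi_s=\omega^{-2}(\kappa_s^2I+\nabla^2)G_s .$$
For $a,b\in\{p,s\}$ the indicators of [KS] are $I_{ab}(y)=\sum_{j=1}^3I(\Phi_a^j,\Phi_b^j)$, where
$$I(v,w)=\int_{\partial U}\big(u^{sc}(v)\cdot\sigma_0(\bar w)\nu-\bar w\cdot\sigma_0(u^{sc}(v))\nu\big)\,ds .$$
Here $u^{sc}(v)$ is the field scattered from $v$, and $U$ is a smooth neighbourhood of $\overline D$ whose exterior is connected and contains $y$. By [KS, §2], $I_{ab}(y)$ is computed from the block $ab$ by Herglotz approximation near $\overline U$. That step uses no regularity of $D$.

**Theorem 3.** *Let $D$ be a bounded measurable penetrable inclusion with $\mathbb R^3\setminus\overline D$ connected, and let $\Omega\supset\overline D$ be a ball. Suppose that each point of $\partial\overline D$ has a neighbourhood $V$ and a $\delta>0$ for which one of the inequalities*
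$$\mathsf Ce:e\le(2\mu_0-\delta)|e|^2,\qquad \mathsf C^{-1}e:e\le\Big(\frac1{2\mu_0}-\delta\Big)|e|^2\tag{3}$$
*holds a.e. in $V\cap D$ for all trace-free symmetric $e$. Then there are $c,C>0$ such that, for all four blocks and all $y\in\Omega\setminus\overline D$,*
$$cJ(y)-C\le|I_{ab}(y)|\le CJ(y),\qquad J(y)=\int_D|x-y|^{-8}dx .$$

For isotropic media, (3) says only that $\mu$ has a jump, locally of one sign. So Theorem 3 contains the penetrable case of the theorem of Kar and Sini. It removes the Lipschitz hypothesis and the condition on $\lambda-\lambda_0$, and it allows either sign, anisotropy and variable density.

## 2. Good shapes, and the proof of Theorem 1(b),(c)

Let $B$ be a ball centred at $x_0\in\partial D$, and let $\Gamma=B\cap\partial D$. An *exterior solution* is a solution of (1) in $B\setminus\overline D$ that is $C^{2,1/2}$ up to $\Gamma$. A *local solution* is an exterior solution $u$ together with one of these conditions on $\Gamma$:

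- *free* ($\mu=0$): $\sigma_0(u)\nu=0$;
- *rigid* ($\mu=\infty$): $u=0$;
- *transmission*: $u=u^-$ and $\sigma_0(u)\nu=\sigma(u^-)\nu$, where $u^-$ is $C^{2,1/2}$ up to $\Gamma$ and solves $\operatorname{div}\sigma(u^-)+\omega^2\rho u^-=0$ in $B\cap D$ with admissible coefficients.

No jump is required in the third case. In particular, a solution of (1) in all of $B$ is a local solution with $\mu=\mu_0$. By elliptic regularity, the total field of a scatterer of class $k$ is a local solution near every boundary point.

To a local solution we attach two functions on $\Gamma$:
$$\gamma=\frac{\mu_0-\mu}{\mu_0(\lambda_0+\mu_0)+\mu(\lambda_0+3\mu_0)},\qquad T=\gamma\,E(u).$$
For $\mu=\infty$ this means $\gamma=-1/(\lambda_0+3\mu_0)$. The map $\mu\mapsto\gamma$ is strictly decreasing on $[0,\infty]$ and vanishes only at $\mu_0$.

Two local solutions form a *matched pair* if $\operatorname{div}u_1=\operatorname{div}u_2$ in $B\setminus\overline D$, or if $\operatorname{curl}u_1=\operatorname{curl}u_2$ there.

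**Definition.** The point $x_0$ is *good* if the following hold for every ball $B$ centred at $x_0$.

- **(G1)** Every matched pair satisfies $(T_1-T_2)(x_0)=0$.
- **(G2)** Every matched pair with $T_1=T_2$ on $\Gamma$ satisfies $((\gamma_1-\gamma_2)T_1)(x_0)=0$.
- **(G3)** Every exterior solution $z$ with $E(z)=0$ on $\Gamma$ satisfies $\nabla E(z)(x_0)=0$.

The shape $D$ is *good* if good points are dense in $\partial D$. In each of (G1)–(G3), the quantity required to vanish is called the *defect*.

The main work is to show that these properties are generic (Sections 3–5). We first derive their consequences. In the next two lemmas, $D$ is good and $B\setminus\overline D$ is connected, as it is for small balls.

**Lemma 4.** *An exterior solution $z$ with $E(z)=0$ on $\Gamma$ vanishes identically.*

*Proof.* Put $A=E(z)$ and $K=3\lambda_0+2\mu_0$. By (G3) and continuity, $A$ and $\nabla A$ vanish on $\Gamma$. Since $\operatorname{div}A=\frac12\Delta z+\frac16\nabla\operatorname{div}z$, equation (1) reads
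$$K\Delta z-6(\lambda_0+\mu_0)\operatorname{div}A=\omega^2z.\tag{4}$$
Applying $E$ gives a closed system for the trace-free symmetric field $A$:
$$K\Delta A-6(\lambda_0+\mu_0)E(\operatorname{div}A)=\omega^2A.\tag{5}$$

Replace $\nabla$ by a unit vector $n$. The principal symbol of (5) then acts as multiplication by

- $K$ on the two-dimensional space $\{A:An=0\}$;
- $-\mu_0$ on the two-dimensional space $\{n\otimes v+v\otimes n:v\perp n\}$;
- $-(\lambda_0+2\mu_0)$ on the span of $n\otimes n-I/3$.

So (5) is elliptic. The extension of $A$ by zero is $C^1$ and solves (5) weakly in $B$. It is therefore analytic, and hence zero.

Now (4) gives $\Delta z=(\omega^2/K)z$ with $K>0$. Since also $(\Delta+\kappa_p^2)(\Delta+\kappa_s^2)z=0$, we get $z=0$. ∎

**Lemma 5.** *Let $(u_1,u_2)$ be a matched pair with $u_1\not\equiv0$ and $\gamma_1$ nowhere zero. Then $\gamma_1=\gamma_2$ on $\Gamma$, and $u_1=u_2$ in $B\setminus\overline D$.*

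*Proof.* By (G1) and continuity, $T_1=T_2$ on $\Gamma$. By (G2) and continuity, $(\gamma_1-\gamma_2)\gamma_1E(u_1)=0$ on $\Gamma$.

If $\gamma_1\ne\gamma_2$ somewhere, then $E(u_1)=0$ on an open piece of $\Gamma$. Lemma 4 and analyticity give $u_1\equiv0$, a contradiction. Hence $\gamma_1=\gamma_2\ne0$. It follows that $E(u_1-u_2)=0$ on $\Gamma$, and Lemma 4 gives $u_1=u_2$. ∎

**Proof of Theorem 1(b).** An entire radiating solution is zero. So the total field $u$ is not identically zero in the connected exterior, and it vanishes on no open subset of it. Its function $\gamma$ is nowhere zero.

Suppose that $u_p^{sc}$ extends analytically to a small ball centred on $\partial D$. Then so does $u_p$, and the extension solves (1) in the ball. It is a local solution with $\gamma=0$ and the same divergence as $u$. This contradicts Lemma 5. For $u_s^{sc}$, use the curl. ∎

**Proof of Theorem 1(c).** Let $\Omega_j=\mathbb R^3\setminus\overline{D_j}$, and let $G$ be the unbounded component of $\Omega_1\cap\Omega_2$. By analyticity of far-field patterns and Rellich's lemma, the measured parts of the two fields agree in $G$. So the total fields have the same divergence, or the same curl, in $G$.

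Suppose $G\ne\Omega_2$. Since $\Omega_2$ is connected, there is a point $x_0\in\partial G\cap\Omega_2$, and it lies on $\partial D_1$. Take a small ball $B\subset\Omega_2$ centred at $x_0$. The connected set $B\setminus\overline{D_1}$ meets $G$, so it is contained in $G$. The field $u_2$ solves (1) throughout $B$. Thus $(u_1,u_2)$ is a matched pair for $D_1$ with $\gamma_2=0$, contradicting Lemma 5.

Hence $G=\Omega_2$, and by symmetry $G=\Omega_1$. So $D_1=D_2$. Lemma 5 now applies at every boundary point. It gives $\gamma_1=\gamma_2$, that is, $\mu_1=\mu_2$. It also gives $u_1=u_2$ near $\partial D$, and hence throughout the exterior. ∎

## 3. A half-space computation

Write $x=(x',t)$. A hat denotes the Fourier transform in $x'$, regarded as a distribution on $\{\xi\ne0\}$. Put
$$\tau=|\xi|,\qquad\theta=(\xi/\tau,0),\qquad\theta^\perp=e_3\times\theta,\qquad\zeta=\theta+ie_3 .$$
Note that $\zeta\cdot\zeta=0$.

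Let $w$ be a $C^2$ solution of the static system $\operatorname{div}\sigma(w)=0$ in a closed half-space, with constant $\lambda,\mu$. Assume that $w$ and its derivatives up to order two grow at most polynomially. Define
$$p=\widehat{\operatorname{div}w},\qquad r=\theta^\perp\cdot\widehat{\operatorname{curl}w},\qquad X=-i\zeta\cdot\hat w,\qquad Y=-i\zeta\cdot\widehat{\sigma(w)}e_3 .$$

**Lemma 6.**

(i) *If the half-space is $t\le0$, then $Y=2\mu\tau X$.*

(ii) *If it is $t\ge0$, then*
$$\mu r=i(\lambda+2\mu)p,\qquad 2\mu\tau X=-(\lambda+3\mu)p,\qquad Y=(\lambda+\mu)p,\qquad \zeta\cdot\widehat{E(w)}\zeta=0 .$$

(iii) *If it is $t\ge0$ and $E(w)e_3=0$ at $t=0$, then $\hat w=0$ on $\{\xi\neq0\}$. In particular, the boundary operator $E(\cdot)e_3$ satisfies the complementing condition.*

*Proof.* Let $w_\parallel,w_\perp,w_3$ be the components of $\hat w$ in the frame $(\theta,\theta^\perp,e_3)$, and put $M=\lambda+2\mu$. Then
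$$p=i\tau w_\parallel+\partial_tw_3,\qquad r=\partial_tw_\parallel-i\tau w_3,\qquad X=w_3-iw_\parallel .$$
Substitution gives
$$Y=Mp-i\mu r+2\mu\tau X,\qquad(\partial_t-\tau)X=p-ir.\tag{6}$$
The Lamé system gives $iM\tau p+\mu\partial_tr=0$ and $M\partial_tp-i\mu\tau r=0$. Equivalently,
$$\partial_t(Mp\pm i\mu r)=\pm\tau(Mp\pm i\mu r).$$

A polynomially bounded solution of $\partial_tF=\tau F$ on $t\ge0$ is zero: test $F(0)=e^{-\tau t}F(t)$ against a function in $C_c^\infty(\mathbb R^2\setminus0)$ and let $t\to\infty$. The same holds for $\partial_tF=-\tau F$ on $t\le0$.

In $t\le0$ we therefore have $Mp-i\mu r=0$, which proves (i).

In $t\ge0$ we have $Mp+i\mu r=0$ and $\partial_tp=-\tau p$. By (6), $F=2\mu\tau X+(M+\mu)p$ satisfies $\partial_tF=\tau F$, so $F=0$. The formula for $Y$ follows from (6). Finally, $\zeta\cdot\widehat{E(w)}\zeta=-(\partial_t+\tau)X=0$. This proves (ii).

For (iii), the equation $(\partial_t^2-\tau^2)w_\perp=0$ gives $\partial_tw_\perp=-\tau w_\perp$. The boundary condition $\hat E_{\perp3}=0$ then forces $w_\perp=0$. At $t=0$, the last identity in (ii) and $\hat E_{\parallel3}=\hat E_{33}=0$ give $\hat E_{\parallel\parallel}=0$. Since the trace vanishes, $-p/3=\hat E_{\perp\perp}=0$ there.

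Hence $p=r=X=0$ for all $t$, and so $\partial_tw_\parallel=-\tau w_\parallel$. At $t=0$ we have $i\tau w_\parallel=\hat E_{\parallel\parallel}=0$. Thus $w_\parallel=w_3=0$. ∎

**Lemma 7.** *Let $g$ be a tempered distribution on $\mathbb R^2$ such that $\operatorname{supp}\hat g$ has nonempty interior. If $A$ is a complex trace-free symmetric matrix and $(\zeta\cdot A\zeta)\hat g=0$ on $\{\xi\ne0\}$, then $A=0$.*

*Proof.* The expression $\zeta\cdot A\zeta=\theta\cdot A\theta-A_{33}+2i\theta\cdot Ae_3$ is a trigonometric polynomial in the angle of $\theta$. It vanishes on an arc, and hence identically. Its odd part gives $A_{13}=A_{23}=0$. Its even part then gives $A=A_{33}I$. Since $A$ is trace-free, $A=0$. ∎

## 4. Blow-up at a boundary point

### Schauder estimates

We use the local regularity theorem and estimates of Agmon, Douglis and Nirenberg [ADN] in the following form.

**(R)** Consider a family of homogeneous second-order elliptic systems in a half-ball, with boundary conditions of orders $l\in\{0,1\}$ on the flat face. Suppose that ellipticity and the complementing condition hold uniformly at the centre. Suppose that the interior coefficients are bounded in $C^{m-2,1/2}$, and that the coefficients and data of each boundary condition of order $l$ are bounded in $C^{m-l,1/2}$. Then solutions bounded in $C^{2,1/2}$ are bounded in $C^{m,1/2}$ on a fixed smaller half-ball.

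The free, rigid and transmission problems satisfy the complementing condition, by the energy identity. For the transmission problem one first reflects one side onto the other.

### Blow-up limits

Let $(f_N)$ be bounded in $C^{l,1/2}$ on a fixed neighbourhood or half-neighbourhood of $0$. Let $P_N$ be the Taylor polynomial of $f_N$ of degree $l$ at $0$. Define
$$\mathcal B_l[f](x)=\lim_{N\to\infty}N^{l+1/2}(f_N-P_N)(x/N).$$
The derivatives of order $l$ of the rescaled functions are $N^{1/2}(\partial^\beta f_N(x/N)-\partial^\beta f_N(0))$. They vanish at $0$ and have bounded Hölder seminorms. So the limit exists in $C^l_{\rm loc}$ along a subsequence, and its derivatives up to order $l$ grow polynomially.

We pass to subsequences freely, and write $f(0)=\lim f_N(0)$. For $l\ge1$ the following rules hold.

- **(B1)** $\partial_j\mathcal B_l[f]=\mathcal B_{l-1}[\partial_jf]$, and $\mathcal B_l$ commutes with restriction to $t=0$.
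- **(B2)** $\mathcal B_l[f]=0$ if $(f_N)$ is bounded in $C^{l,1}$.
- **(B3)** $\mathcal B_l[f\tilde f]=f(0)\mathcal B_l[\tilde f]+\tilde f(0)\mathcal B_l[f]$.

The first two are immediate. For the third, expand a derivative of order $l$ by the Leibniz rule. Every factor carrying fewer than $l$ derivatives is uniformly Lipschitz, so its variation contributes $O(N^{-1/2})$.

**Proposition 8.** *Let $m\ge3$. Let $h_N$ be bounded in $C^{m,1/2}$, with $h_N(0)=0$ and $\nabla h_N(0)=0$. Suppose that $\mathcal B_m[h]=g$, where $\operatorname{supp}\hat g$ has nonempty interior. In a fixed ball about $0$, let $D_N=\{x_3<h_N(x')\}$.*

*Fix $i\in\{1,2,3\}$, and for each $N$ take fields satisfying the hypothesis of* (G$i$) *for $D_N$. Assume that the fields are bounded in $C^{2,1/2}$, that the coefficients are bounded in $C^{m-1,1}$, and that $\mu$ and $3\lambda+2\mu$ have a uniform positive lower bound in the transmission case. Then the defects at $0$ tend to zero along a subsequence.*

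*Proof.* We may assume that the boundary types and the kind of matching do not depend on $N$. We suppress the index $N$.

**Step 1: flattening.** For a function $v$ on either side of the boundary, put $v^\flat(x',t)=v(x',t+h(x'))$. With the convention $\partial_3h=0$,
$$(\partial_jv)^\flat=\partial_jv^\flat-(\partial_jh)\,\partial_tv^\flat .\tag{7}$$
If $v^\flat$ is bounded in $C^{m,1/2}$, set
$$\dot v=\mathcal B_m[v^\flat]-g\,\partial_3v(0).$$
This is a version of Alinhac's good unknown [A]. From (7), (B1)–(B3) and $\nabla h(0)=0$ we obtain
$$\mathcal B_{m-1}[(\partial_jv)^\flat]=\partial_j\dot v,\qquad \mathcal B_{m-2}[(\partial_i\partial_jv)^\flat]=\partial_i\partial_j\dot v.\tag{8}$$
The second identity also uses $\mathcal B_{m-2}[\nabla h]=0$.

**Step 2: the limit of a local solution.** Consider first the transmission case, and write $u^+=u$. Brackets denote the exterior value minus the interior value. By (R), the fields $(u^\pm)^\flat$ are bounded in $C^{m,1/2}$ near $0$. Put $w^\pm=\dot u^\pm$.

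Apply $\mathcal B_{m-2}$ to the flattened equations. The coefficients and all terms of order less than two in $u^\pm$ are bounded in $C^{m-2,1}$, so their blow-ups vanish. By (8), $w^\pm$ solve the static Lamé systems in $\pm t\ge0$, with coefficients frozen at $0$.

At $t=0$ we have $[u^\flat]=0$ and $[\sigma(u)^\flat](e_3-\nabla h)=0$. Applying $\mathcal B_m$ and $\mathcal B_{m-1}$ respectively gives
$$[w]=-g\,a,\qquad[\sigma(w)]e_3=[\sigma(u)(0)]\nabla g,\qquad\text{where } a=[\partial_3u(0)].\tag{9}$$
The original transmission conditions also give $[\nabla u(0)]=a\otimes e_3$ and $[\sigma(u)(0)]e_3=0$.

Let $q^\pm=\zeta\cdot E(u^\pm)(0)\zeta$, and write $\mu$ for the interior modulus at $0$. Then
$$[q]=i\zeta\cdot a,\qquad \zeta\cdot[\sigma(u)(0)]\theta=\zeta\cdot[\sigma(u)(0)]\zeta=2(\mu_0q^+-\mu q^-).$$
The Fourier transform of (9) therefore yields
$$[X]=(q^+-q^-)\hat g,\qquad[Y]=2\tau(\mu_0q^+-\mu q^-)\hat g.\tag{10}$$
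By Lemma 6(i),
$$Y^+-2\mu\tau X^+=[Y]-2\mu\tau[X]=2\tau(\mu_0-\mu)q^+\hat g .$$
By Lemma 6(ii), the left side equals $\big(\lambda_0+\mu_0+\mu(\lambda_0+3\mu_0)/\mu_0\big)p^+$. Hence
$$p^+|_{t=0}=2\mu_0\tau\,\big(\zeta\cdot T(0)\zeta\big)\,\hat g.\tag{11}$$

In the rigid case, the same computation gives the first equation of (10) with the interior terms omitted. In the free case it gives the second. By Lemma 6(ii), formula (11) holds in both cases, with $\mu=\infty$ and $\mu=0$ respectively.

**Step 3: (G1).** Let $w^{(1)},w^{(2)}$ be the exterior limits of a matched pair. By (8), they have the same divergence or the same curl. In either case $p^{(1)}=p^{(2)}$, by the first identity of Lemma 6(ii). Formula (11) and Lemma 7 give $T_1(0)=T_2(0)$.

**Step 4: (G2).** Suppose also that $T_1=T_2$ on the boundary. Applying $\mathcal B_{m-1}$ gives
$$E\big(\gamma_1(0)w^{(1)}-\gamma_2(0)w^{(2)}\big)=0\quad\text{at }t=0 .$$
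By Lemma 6(iii), $\gamma_1(0)p^{(1)}=\gamma_2(0)p^{(2)}$. Since $p^{(1)}=p^{(2)}$, we have $(\gamma_1-\gamma_2)(0)\,p^{(1)}=0$. Formula (11) and Lemma 7 give $((\gamma_1-\gamma_2)T_1)(0)=0$.

**Step 5: (G3).** Let $E(z)=0$ on the boundary, and put $v_j=\partial_jz$. We first gain one derivative, by showing that each $v_j^\flat$ is bounded in $C^{m,1/2}$.

By Lemma 6(iii) and (R), $z^\flat$ is bounded in $C^{m,1/2}$. So the $v_j^\flat$ are bounded in $C^{m-1,1/2}\subset C^{2,1/2}$. Each $v_j$ solves (1). Tangential differentiation of the boundary condition gives
$$E(v_j)e_3+(\partial_jh)\,E(v_3)e_3=0,\qquad j=1,2.\tag{12}$$

We have $\partial_jv_3=\partial_3v_j$, and (1) can be solved for $\partial_3v_3=\partial_3^2z$. Thus $\nabla v_3$ is a constant-coefficient linear combination of $\nabla v_1$, $\nabla v_2$ and $z$. Substituting this into (12) gives a first-order boundary condition for the pair $(v_1,v_2)$. After flattening, its coefficients and data are bounded in $C^{m-1,1/2}$. At the origin it consists of two copies of $E(\cdot)e_3$, so the complementing condition holds.

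By (R), $v_1^\flat$ and $v_2^\flat$ are bounded in $C^{m,1/2}$. The expression for $\nabla v_3$ and (7) give the same bound for $v_3^\flat$.

By (8), $\partial_i\dot v_j=\partial_j\dot v_i$. So $\dot v_j=\partial_jw$ for a field $w$ of polynomial growth. Write (1) in terms of $z$ and the first derivatives of the $v_j$, and apply $\mathcal B_{m-1}$. The term $\omega^2z$ drops out by (B2), so $w$ solves the static background system.

Finally, apply $\mathcal B_m$ to $E(z)^\flat=0$ at $t=0$. This gives
$$E(w)=-g\,\partial_3E(z)(0)\quad\text{at }t=0 .$$
The last identity of Lemma 6(ii) and Lemma 7 give $\partial_3E(z)(0)=0$. The tangential derivatives at $0$ vanish by the boundary condition. ∎

## 5. Genericity

**Proof of Theorem 1(a).** The embeddings form an open subset of $C^k(\overline{D_*};\mathbb R^3)$, and hence a Baire space.

Fix a point $a$ in a countable dense subset of $\partial D_*$, an integer $n\ge1$, and $i\in\{1,2,3\}$. For $i=1,2$, also fix the two boundary types and the kind of matching. Let $\mathcal F$ be the set of embeddings $f$ for which $D=f(D_*)$ admits fields satisfying the hypothesis of (G$i$) in $B=B(f(a),1/n)$, subject to the following bounds.

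1. Each field, exterior or interior, is the restriction of a function with $C^{2,1/2}(\overline B)$ norm at most $n$.
2. In the transmission case, $\mu\ge1/n$ and $3\lambda+2\mu\ge1/n$ on $\overline B$. For finite $k$, each coefficient has $C^{k-1,1}(\overline B)$ norm at most $n$. For $k=\infty$, each coefficient $c$ satisfies $|\partial^\beta c|\le n^{|\beta|+1}|\beta|!$ on $\overline B$ for all $\beta$.
3. The defect at $f(a)$ has norm at least $1/n$.

There are countably many such sets. If $f(a)$ is not good, then $f$ belongs to one of them: shrink the ball, extend the fields across the boundary, and take $n$ large. It therefore suffices to show that each $\mathcal F$ is closed and has empty interior.

*Closedness.* Let $f_j\in\mathcal F$ converge to $f$. Translate the balls to a common centre. By Arzelà–Ascoli, along a subsequence the fields and coefficients converge in $C^2(\overline B)$, and the limits satisfy conditions 1–3.

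A point inside or outside $f(D_*)$, but not on its boundary, is on the same side of $f_j(D_*)$ for large $j$. So the differential equations and the matching condition pass to the limit. Boundary points and their normals converge, so the conditions on the boundary pass to the limit too. Thus $f\in\mathcal F$.

*Empty interior.* Suppose that $\mathcal F$ contains a nonempty open set $\mathcal O$, and choose a smooth $f\in\mathcal O$. If $k<\infty$, put $m=k$. If $k=\infty$, choose $m\ge3$ so that $\mathcal O$ contains all smooth maps sufficiently $C^m$-close to $f$.

Choose Cartesian coordinates in which $f(a)=0$ and $f(D_*)$ is locally $\{x_3<h(x')\}$, with $\nabla h(0)=0$. Take a real nonzero $g\in C_c^\infty(\mathbb R^2\setminus0)$, and a cutoff $\chi$ with small support that equals $1$ near $0$. Put
$$f_N=\Psi_N\circ f,\qquad\Psi_N(x)=x+N^{-m-1/2}g(Nx')\chi(x_3)e_3 .$$
Then $f_N(a)=0$ and $f_N\to f$ in $C^m$. So $f_N\in\mathcal F$ for large $N$.

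In a fixed neighbourhood of $0$, the new boundary is the graph of
$$h_N=h+N^{-m-1/2}g(N\,\cdot).$$
This sequence is bounded in $C^{m,1/2}$, and its blow-up limit is $g$. Since $\hat g$ is continuous and nonzero, its support has interior. Condition 2 bounds the coefficients in $C^{m-1,1}$. Proposition 8 now contradicts condition 3. ∎

**The shape (2) is good.** Write its boundary as $\{F=0\}$, where $F$ is the difference of the two sides of (2). Near the boundary point in direction $\theta_j$, use tangent-plane coordinates centred at that point. The boundary is then the graph of some $h\in C^{k,1/2}$.

Differentiate $F(x',h(x'))=0$ to order $|\beta|=k$. Since $\nabla h=O(|x'|)$ and $h=O(|x'|^2)$, we get
$$\partial^\beta h(x')-\partial^\beta h(0)=-\frac{\partial^\beta F(x',0)-\partial^\beta F(0)}{\partial_3F(0)}+O(|x'|).$$
Every summand in (2) other than the $j$th is smooth near this point, and the $C^{k,1/2}$ norms of the summands are summable. By dominated convergence, only the $j$th summand contributes to the blow-up.

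So the constant sequence $h_N=h$ has $\mathcal B_k[h]=c|Px'|^{k+1/2}$ with $c\ne0$. Here $P$ is the differential of the radial projection, which is injective on the tangent plane. Since $k+\frac12$ is not an even integer, the Fourier transform of this function vanishes nowhere on $\{\xi\ne0\}$. Proposition 8, applied to constant sequences, shows that the point is good. These points are dense. ∎

## 6. Proof of Theorem 3

We combine compactness with energy inequalities of the type introduced by Kang, Seo and Sheen [KSe] and Ikehata [I].

Put $\mathsf A=\mathsf C-\mathsf C_0$. The scattered field $z=u^{sc}(v)$ is the radiating solution of
$$\operatorname{div}(\mathsf C\varepsilon(z))+\omega^2\rho z=-\operatorname{div}(\mathsf A\varepsilon(v))-\omega^2(\rho-1)v.\tag{13}$$
It depends linearly and boundedly, in $H^1_{\rm loc}$, on $(\varepsilon(v),v)\in L^2(D)$. Betti's formula in $U$ gives
$$-I(v,w)=\int_D\mathsf A\varepsilon(v+z):\varepsilon(\bar w)-\omega^2(\rho-1)(v+z)\cdot\bar w\,dx.\tag{14}$$
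Hence
$$|I(v,w)|\le C\|v\|_D\|w\|_D,\qquad\|v\|_D^2=\int_D|\nabla v|^2+|v|^2.\tag{15}$$

For bounded $R=|x-y|$, expansion of the kernels gives
$$|\Phi_p^j|\le CR^{-3},\qquad|\operatorname{div}\Phi_p^j|+|\Phi_p^j+\Phi_s^j|+|\nabla(\Phi_p^j+\Phi_s^j)|\le CR^{-2}.$$
The matrix $\nabla\Phi_p^j$ is symmetric, and $|\nabla^3R^{-1}|^2=90R^{-8}$. Therefore
$$\sum_j|E(\Phi_p^j)|^2=c_0R^{-8}+O(R^{-6}),\qquad c_0=90(4\pi\omega^2)^{-2}.$$
These estimates and (15) prove the upper bound. Note also that $\int_DR^{-6}\le|D|^{1/4}J^{3/4}$.

If the lower bound fails, there are points $y_n$ with $J_n=J(y_n)\to\infty$ and $I_{ab}(y_n)/J_n\to0$. We may assume that $y_n\to y_*\in\partial\overline D$. Put
$$v^j=J_n^{-1/2}\Phi_p^j(\cdot,y_n),\qquad e^j=1_DE(v^j).$$
By (15) and the kernel estimates,
$$I_{ab}(y_n)/J_n=\pm\sum_jI(v^j,v^j)+o(1),\qquad\sum_j\|e^j\|_{L^2}^2\to c_0.\tag{16}$$

Fix $j$ and omit it. Both $1_Dv$ and $1_D\varepsilon(v)-e$ tend to zero in $L^2$. Also $e\to0$ in $L^2$ outside every neighbourhood of $y_*$, so $e\rightharpoonup0$. By (13), $z\rightharpoonup0$ in $H^1_{\rm loc}$, and hence $z\to0$ in $L^2_{\rm loc}$.

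Test (13) with $\chi\bar z$, where $\chi\ge0$ is a cutoff equal to $1$ near $\overline D$. This gives
$$Q:=\int\chi\,\mathsf C\varepsilon(z):\varepsilon(\bar z)=-\int\mathsf Ae:\varepsilon(\bar z)+o(1).\tag{17}$$
Since $Q$ is real, (14) becomes
$$-I(v,v)=\int\mathsf Ae:\bar e-Q+o(1).$$
Because $e$ is trace-free, $\mathsf C_0e=2\mu_0e$.

If the first inequality in (3) holds near $y_*$, then $Q\ge0$ gives
$$-\operatorname{Re}I(v,v)\le-\delta\|e\|^2+o(1).$$

If the second holds, Cauchy–Schwarz in (17) gives $Q\le\int\mathsf C^{-1}\mathsf Ae:\mathsf A\bar e+o(1)$. Using $\mathsf A-\mathsf A\mathsf C^{-1}\mathsf A=\mathsf C_0-\mathsf C_0\mathsf C^{-1}\mathsf C_0$, we obtain
$$-\operatorname{Re}I(v,v)\ge4\mu_0^2\delta\|e\|^2+o(1).$$

In either case, summing over $j$ and using (16) contradicts $I_{ab}(y_n)/J_n\to0$. ∎

## 7. Proof of Theorem 2

*The shapes agree.* If both are good, this is Theorem 1(c). Suppose instead that both scatterers are penetrable. They satisfy (3), and their indicators agree on the unbounded component $G$ of the common exterior.

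If $D_1\ne D_2$, then after relabelling there is a point $x_0\in(\partial G\cap\partial D_1)\setminus\overline{D_2}$, as in Section 2. Let $y\to x_0$ within $G$. By Theorem 3, the first indicator blows up while the second stays bounded. This is a contradiction. So the shapes agree, and the common shape $D$ is good.

*All blocks agree.* Apply Theorem 1(c) to each incident plane wave of the given type. Both parts of the far field then agree for that type of incidence. In particular, one of the mixed blocks $ps,sp$ agrees.

The two mixed blocks determine each other by reciprocity (see [AK]), which uses only Betti's formula and the symmetry of $\mathsf C$. Explicitly, $\hat x\cdot u_p^\infty(\hat x)$ for the incident wave $qe^{i\kappa_sd\cdot x}$ is a fixed nonzero multiple of $q\cdot u_s^\infty(-d)$ for the incident wave $\hat xe^{-i\kappa_p\hat x\cdot x}$. So one part of the far field also agrees for the other type of incidence. A second application of Theorem 1(c) gives the last block.

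*The boundary maps agree.* The total fields of the two media have the same Cauchy data on $\partial D$. It suffices to show that the traces of total fields generated by plane waves span a dense subspace of $H^{1/2}(\partial D)$.

Let $\varphi\in H^{-1/2}(\partial D)$ annihilate these traces, and let $z$ be the radiating solution in the first medium with source $\varphi\,\delta_{\partial D}$. By Betti's formula, the pairings of $\varphi$ with the total fields are nonzero multiples of the components of the far field of $z$. So that far field vanishes, and $z=0$ outside $D$. Then $z|_D\in H_0^1(D)$ solves the homogeneous equation. Since $\omega^2$ is not a Dirichlet eigenvalue, $z=0$, and hence $\varphi=0$. ∎

## 8. The role of the hypotheses

**Some restriction on the shape is necessary in Theorem 1.** Take any cavity or rigid body of revolution about the $x_3$-axis, and $u^{in}=e_3\times\nabla(\sin(\kappa_s|x|)/|x|)$. This field is invariant under rotations about the axis and odd under reflections in planes containing it. By uniqueness, so is $u^{sc}$. Thus $u^{sc}$ is azimuthal and divergence-free, and $u_p^\infty=0$ for every such body.

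**The condition $\mu\ne\mu_0$ cannot simply be dropped.** If only $\lambda$ differs from the background, then $u^{sc}$ is generated in the background by the source $-\nabla((\lambda-\lambda_0)\operatorname{div}u)$. This is a gradient, so $u_s^\infty=0$ for every shape and every incident field.

**What is not proved.** Theorem 1(c) compares two good shapes. If only $D_1$ is good, its proof gives $D_1\subset D_2$. Uniqueness from one plane wave among all smooth shapes is not settled here.
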